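\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propos}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dw}{\frac{\partial}{\partial w}}
\newcommand{\dz}{\frac{\partial}{\partial z}}
\numberwithin{equation}{section}

\title{Divergent CR-Equivalences and Euler's Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from Euler's divergent series, we give a short elementary
proof of the theorem of Kossovskiy and Shafikov that formally
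equivalent real-analytic Levi nonflat hypersurfaces in $\C^2$ need
not be holomorphically equivalent. The same construction gives
divergent formal CR-automorphisms, and works in every positive
CR-dimension and CR-codimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider two germs $(M,0)$, $(M',0)$ of real-analytic generic
submanifolds of $\C^{n+k}$ of \emph{type} $(n,k)$, that is, of
CR-dimension $n$ and CR-codimension $k$, with defining functions
$\theta,\theta'$. A \emph{formal equivalence} between them is an
invertible formal mapping $F:(\C^{n+k},0)\to(\C^{n+k},0)$ such that
$\theta'(F,\bar F)=\lambda\cdot\theta$ for some invertible matrix
$\lambda$ of formal power series. A convergent formal equivalence is
a \emph{holomorphic equivalence}.

Under mild hypotheses the two notions agree. Formal equivalences
converge for Levi nondegenerate hypersurfaces by the work of Chern and
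Moser \cite{CM}, and for minimal holomorphically nondegenerate
submanifolds by a theorem of Baouendi, Mir and Rothschild \cite{BMR},
which extends results of Baouendi, Ebenfelt and Rothschild
\cite{BER2}. In $\C^2$ this leaves, apart from the Levi flat case, the
Levi nonflat hypersurfaces that contain a complex curve through the
origin. In normal coordinates $(z,w)$ (see \cite{BER}) such a
hypersurface has an equation
\begin{equation}\label{nonminimal}
\im w=(\re w)^m\,\Phi(z,\bar z,\re w),\qquad
\Phi(z,\bar z,0)\not\equiv0,
\end{equation}
in which $\Phi$ has no pluriharmonic terms. The exponent $m\geq1$ is
an invariant \cite{Me}, and the hypersurface is said to be
\emph{$m$-nonminimal}. Juhlin and Lamel \cite{JL} proved that formal
equivalences still converge when $m=1$. Kossovskiy and Shafikov
\cite{KS} then discovered that the situation is different for all
larger $m$. The purpose of this paper is to give a simple proof of
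their theorem.

\begin{thmA}
Let $m\geq2$ be an integer. There are two germs at the origin of
real-analytic $m$-nonminimal hypersurfaces in $\C^2$ that admit a
formal equivalence and admit no holomorphic equivalence.
\end{thmA}

The other two main results of \cite{KS} follow from the same examples.
By a \emph{formal infinitesimal automorphism} of $(M,0)$ we mean a
formal holomorphic vector field $L$ with $L+\bar L$ formally tangent
to $M$. Those that vanish at $0$ form a Lie algebra $\mathfrak f(M,0)$,
and the convergent ones among them form the subalgebra
$\mathfrak{aut}(M,0)$.

\begin{thmB}
Let $m\geq2$ be an integer. Some real-analytic $m$-nonminimal germ
$(M,0)\subset\C^2$ has a divergent formal infinitesimal automorphism
$L$ that vanishes to order $m$ at $0$. The time-$t$ map of its real
flow is a divergent formal automorphism of $(M,0)$ for every real
$t\neq0$.
\end{thmB}

\begin{thmC}
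{\rm(a)} Every type $(n,k)$ with $n,k>0$ contains two germs of
real-analytic holomorphically nondegenerate submanifolds that are
formally, but not holomorphically, equivalent.

{\rm(b)} For all $N,m\geq2$, some germ $(M,0)$ of a real-analytic
holomorphically nondegenerate hypersurface in $\C^N$ carries a vector
field $L$ with the properties listed in Theorem~B. In particular,
$\mathfrak{aut}(M,0)\neq\mathfrak f(M,0)$.
\end{thmC}

These statements are slightly sharper than those in \cite{KS}, where a
cyclic group of exceptional times $t$ is allowed.

The proof in \cite{KS} characterizes the singular second order linear
ODEs whose solutions are the Segre varieties of a real hypersurface.
It obtains a formal equivalence of two such ODEs from the
Poincar\'e--Dulac normal form, lifts it to the hypersurfaces, and
distinguishes the hypersurfaces by a monodromy invariant. Divergence
of the flow is deduced from the \'Ecalle--Voronin theory. The
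correspondence with singular ODEs was developed further by Kossovskiy
and Lamel \cite{KL}, who found smoothly CR-equivalent germs that are
holomorphically inequivalent, and it is the basis of the general
results of \cite{KLS,EKL}. Divergent normalizations of holomorphic
vector fields tangent to real hypersurfaces are studied in \cite{KKL}.
For a survey of the subject see \cite{LM}.

Our main tool is the pair of vector fields
\begin{equation}\label{fields}
V_c=(z+cw)\dz+w^m\dw,\qquad c=0,1,
\end{equation}
the classical example of formally but not analytically conjugate
saddle-nodes (see \cite{IY,Ro}). They are conjugate by
$F(z,w)=(z+f(w),w)$, where $f$ is Euler's divergent series. We define
$M_c$ by moving each point of the hyperplane $\{\im w=0\}$ along $V_c$
for the imaginary time $i(\im z)^3$. As $f$ has real coefficients, $F$
preserves both the hyperplane and this time, so it takes $M_1$ to
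$M_0$. On the other hand, the Levi form of $M_c$ singles out the real
plane $\R^2$, so a holomorphic equivalence would have real
coefficients. Three Taylor coefficients of the mapping equation then
produce a convergent solution of Euler's equation, which is absurd.
Besides power series, the proofs of Theorems A--C use only the inverse
function theorem, the invariance of the Levi form, and the existence
of the coordinates \eqref{nonminimal}.

Three ideas are taken from \cite{KS}: to look for divergence in an
irregular singularity of a linear ODE, to obtain $L$ by pulling back
$w^m\dw$, and to raise the codimension by multiplying with a totally
real plane. The Levi degeneracy set was used as an invariant surface,
at points of finite type, by Kossovskiy and Zaitsev \cite{KZ}. Our
hypersurfaces differ from those of \cite{KS}; see
Remark~\ref{compare}.

Section 2 contains the Levi form formula and two facts about Euler's
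equation. The hypersurfaces are constructed in Section 3. Theorems A
and C(a) are proved in Section 4, and Theorems B and C(b) in
Section 5.

\section{Preliminaries}

We fix an integer $m\geq2$ and write $z=x+iy$, $w=u+iv$. All sets and
mappings are germs at the origin. Estimates are uniform in the
variables not displayed; thus, for an analytic germ, $O(y^j)$ means
divisibility by $y^j$.

\subsection{The Levi form}
Let $M=\{v=\phi(z,\bar z,u)\}\subset\C^n\times\C$ be a real-analytic
hypersurface, and put $p_j=-\phi_{z_j}/(\phi_u+i)$. The fields
$\frac{\partial}{\partial z_j}+2p_j\dw$ form a frame of $T^{1,0}M$.
Evaluating the complex Hessian of $\phi-v$ on this frame gives the
Levi matrix $\Lambda$, with entries
\begin{equation}\label{levi}
\Lambda_{jl}=\phi_{z_j\bar z_l}+\phi_{z_ju}\,\bar p_l
+\phi_{\bar z_lu}\,p_j+\phi_{uu}\,p_j\bar p_l .
\end{equation}
Biholomorphisms preserve the Levi form up to a nonvanishing
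real-analytic factor. The Levi form vanishes at all points of any
complex hypersurface contained in $M$. For $n=1$ the matrix $\Lambda$
is a function, and it detects the order of nonminimality.

\begin{lem}\label{order}
If $M\subset\C^2$ has the form \eqref{nonminimal} with exponent
$\mu\geq1$, then $\Lambda$ is divisible by $u^\mu$ and not by
$u^{\mu+1}$.
\end{lem}

\begin{proof}
Here $\phi=u^\mu\Phi$ and $p=-u^\mu\Phi_z/(\phi_u+i)$. By
\eqref{levi}, $\Lambda/u^\mu$ is analytic, and on $u=0$ it equals
$\Phi_{z\bar z}+O(|\Phi_z|^2)$. Let $d\geq2$ be the vanishing order of
$\Phi(z,\bar z,0)$. As there are no harmonic terms, the first summand
has order exactly $d-2$. The second has order at least $2d-2$, so the
sum is not identically zero.
\end{proof}

\subsection{Euler's equation}
By Euler's equation we mean
\begin{equation}\label{euler}
w^mf'(w)=f(w)-w .
\end{equation}

\begin{lem}\label{series}
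Equation \eqref{euler} has exactly one solution $f\in\C[[w]]$. This
solution has real coefficients, satisfies $f(0)=0$, and diverges.
\end{lem}

\begin{proof}
The operator $w^m\frac{d}{dw}$ raises degrees by $m-1>0$, so the
coefficients are determined recursively:
$$
f=\sum_{j\geq0}a_jw^{1+j(m-1)},\qquad a_0=1,\quad
a_{j+1}=\bigl(1+j(m-1)\bigr)a_j .
$$
In particular, $a_j\geq j!$.
\end{proof}

From now on $f$ denotes this series. The flow of the vector field
\eqref{fields} in complex time $t$ is
$$
\exp(tV_c)(z,w)=\bigl(e^tz+cJ(t,w),\ \gamma(t,w)\bigr),
$$
where
$$
\gamma(t,w)=w\bigl(1-(m-1)tw^{m-1}\bigr)^{-\frac1{m-1}},\qquad
J(t,w)=\int_0^te^{t-\sigma}\gamma(\sigma,w)\,d\sigma .
$$
Both functions are holomorphic for $(m-1)|tw^{m-1}|<1$, and $\gamma$
is the flow of $w^m\dw$, so that $\gamma_t=\gamma^m$. Near the origin,
\begin{equation}\label{expand}
\gamma(t,w)=w+tw^m+O(t^2w^m),\qquad J(t,w)=tw+O(t^2).
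\end{equation}

\begin{lem}\label{key}
As power series in $w$ whose coefficients are entire functions of $t$,
\begin{equation}\label{identity}
f\bigl(\gamma(t,w)\bigr)+J(t,w)=e^tf(w).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{euler},
$\frac{\partial}{\partial t}\bigl(e^{-t}f(\gamma)\bigr)
=e^{-t}\bigl(\gamma^mf'(\gamma)-f(\gamma)\bigr)=-e^{-t}\gamma$.
Integrate from $0$ to $t$, coefficient by coefficient.
\end{proof}

\section{Real hypersurfaces associated with Euler's equation}

In this section we construct the two hypersurfaces and locate their
Levi degenerate points.

\begin{dfn}
For $c=0,1$, let $M_c\subset\C^2$ be the image of the real-analytic
mapping $\Psi_c:(\R^3,0)\to(\C^2,0)$ given by
\begin{equation}\label{param}
\Psi_c(\xi,\eta,s)=\exp(tV_c)(\xi+i\eta,s)
=\bigl(e^t(\xi+i\eta)+cJ(t,s),\ \gamma(t,s)\bigr),
\qquad t=i\eta^3 .
\end{equation}
\end{dfn}

\begin{lem}\label{graph}
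The set $M_c$ is a smooth real-analytic hypersurface $\{v=\phi_c\}$,
where
\begin{equation}\label{equation}
\phi_c(x,y,u)=u^m\bigl(y^3-3(x+cu)\,y^5+O(y^6)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Substituting \eqref{expand} into \eqref{param}, we get
\begin{align*}
x&=\xi+O(\eta^4), & y&=\eta+(\xi+cs)\eta^3+O(\eta^6),\\
u&=s\bigl(1+O(\eta^6)\bigr), & v&=s^m\bigl(\eta^3+O(\eta^6)\bigr).
\end{align*}
The mapping $(\xi,\eta,s)\mapsto(x,y,u)$ is tangent to the identity,
so $M_c$ is a real-analytic graph. The formula for $y$ gives first
$\eta=y+O(y^3)$, and then $\eta=y-(x+cu)y^3+O(y^5)$. Hence
$\eta^3=y^3-3(x+cu)y^5+O(y^7)$, while $s^m=u^m(1+O(y^6))$. It remains
to insert these into the formula for $v$.
\end{proof}

By \eqref{equation}, $M_c$ contains the complex line $X=\{w=0\}$ and
the real plane $\R^2=\{y=v=0\}$.

\begin{propos}\label{real}
The hypersurfaces $M_0$ and $M_1$ are $m$-nonminimal. Any holomorphic
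equivalence between them has real Taylor coefficients.
\end{propos}

\begin{proof}
For $\phi=\phi_c$ we have
$\phi_{z\bar z}=u^m\bigl(\frac32y+O(y^3)\bigr)$ and $p=O(u^my^2)$.
Therefore \eqref{levi} gives
\begin{equation}\label{leviM}
\Lambda=u^my\left(\tfrac32+O(y)\right).
\end{equation}
Thus $M_c$ is Levi nonflat, and its Levi form vanishes exactly on
$X\cup\R^2$. Since $\R^2$ is totally real, $X$ is the only complex
curve in $M_c$. In coordinates \eqref{nonminimal} for $M_c$, the curve
$\{w=0\}$ is then again $X$. By Lemma~\ref{order}, the exponent in
\eqref{nonminimal} is the order of vanishing of the Levi form along
$X$, and by \eqref{leviM} this order is $m$.

A holomorphic equivalence preserves both $X\cup\R^2$ and $X$. So it
maps $\R^2\setminus X$ into $\R^2$, and by continuity it maps $\R^2$
into $\R^2$. This means that its coefficients are real.
\end{proof}

\section{Formal equivalence and holomorphic inequivalence}

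We now compare $M_0$ and $M_1$, first in the formal category and then
in the holomorphic one.

\begin{propos}\label{formal}
The mapping $F(z,w)=(z+f(w),w)$ is a formal equivalence from $(M_1,0)$
to $(M_0,0)$.
\end{propos}

\begin{proof}
With $t=i\eta^3$, identity \eqref{identity} gives
$$
F\bigl(\Psi_1(\xi,\eta,s)\bigr)
=\bigl(e^t(\xi+f(s)+i\eta),\ \gamma(t,s)\bigr)
=\Psi_0\bigl(\xi+f(s),\eta,s\bigr).
$$
Put $\theta_c=v-\phi_c$. The series $f$ is real and $\theta_0$
vanishes on $\Psi_0$, so the formal series $\theta_0(F,\bar F)$
vanishes on $\Psi_1$. Up to an invertible change of parameters,
$\Psi_1$ is the substitution $v=\phi_1(x,y,u)$. Hence
$\theta_0(F,\bar F)=\lambda\theta_1$ for a formal series $\lambda$.
Both $\theta_0(F,\bar F)$ and $\theta_1$ have linear part $v$, so
$\lambda(0)=1$.
\end{proof}

\begin{propos}\label{inequiv}
There is no holomorphic equivalence from $(M_0,0)$ to $(M_1,0)$.
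\end{propos}

\begin{proof}
Suppose that $(h,g)$ is one. By Proposition~\ref{real}, $h$ and $g$
have real coefficients. We use $(x,y,u)$ as coordinates on $M_0$, so
that $v=u^m\bigl(y^3-3xy^5+O(y^6)\bigr)$. By \eqref{equation} with
$c=1$, on $M_0$ we have
\begin{equation}\label{basic}
\im g=(\re g)^m\Bigl((\im h)^3-3(\re h+\re g)(\im h)^5
+O\bigl((\im h)^6\bigr)\Bigr).
\end{equation}
We compare the coefficients of $y$, $y^3$ and $y^5$ in this identity.

\smallskip
\noindent\emph{The coefficient of $y$.} Since $h,g$ are real on $\R^2$
and $v=O(y^3)$,
$$
\im h=h_z(x,u)\,y+O(y^2),\qquad \im g=g_z(x,u)\,y+O(y^2).
$$
The right-hand side of \eqref{basic} is therefore $O(y^3)$, and we get
$g_z\equiv0$. So $g=g(w)$, with $g'(0)\neq0$ by invertibility, and
\begin{equation}\label{gexp}
\re g=g(u)+O(y^6),\qquad \im g=g'(u)\,v+O(y^6).
\end{equation}

\smallskip
\noindent\emph{The coefficient of $y^3$.} We obtain
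$u^mg'(u)=g(u)^mh_z(x,u)^3$. Thus the real-valued function $h_z(x,u)$
does not depend on $x$, and
\begin{equation}\label{affine}
h=a(w)z+b(w),\qquad a^3=\frac{w^mg'}{g^m},
\end{equation}
where $a,b$ are convergent series with real coefficients and
$a(0)\neq0$.

\smallskip
\noindent\emph{The coefficient of $y^5$.} Set $x=0$. Then
$v=u^my^3+O(y^6)$, and by \eqref{gexp} the left-hand side of
\eqref{basic} has no $y^5$ term. From $h=iy\,a(u+iv)+b(u+iv)$ we find
$$
\re h=b(u)+O(y^4),\qquad \im h=a(u)\,y+u^mb'(u)\,y^3+O(y^6).
$$
The coefficient of $y^5$ on the right-hand side of \eqref{basic} is
therefore
$$
3g^ma^2\bigl(u^mb'-a^3(b+g)\bigr),
$$
all functions being evaluated at $u$. It must vanish, and in view of
\eqref{affine} this means that
$$
g^m\,b'=g'\,(b+g).
$$
By the chain rule, the convergent series $\beta=-b\circ g^{-1}$
satisfies $w^m\beta'=\beta-w$. This contradicts Lemma~\ref{series}.
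\end{proof}

Propositions \ref{real}, \ref{formal} and \ref{inequiv} together give
the following explicit form of Theorem~A.

\begin{thm}\label{main}
For each $m\geq2$, the real-analytic hypersurfaces $M_0$ and $M_1$
defined by \eqref{param} are $m$-nonminimal. They are formally
equivalent at the origin, and are not holomorphically equivalent
there.
\end{thm}

\begin{proof}[Proof of Theorem C\,{\rm(a)}]
We begin with $k=1$. If $n=1$, put $\widetilde M_c=M_c$. If $n\geq2$,
add variables $\zeta\in\C^{n-1}$, and let
$\widetilde M_c\subset\C^{n+1}$ be parametrized by
\begin{equation}\label{paramN}
(\xi,\eta,s,\zeta)\longmapsto
\bigl(\exp(tV_c)(\xi+i\eta,s),\ \zeta\bigr),
\qquad t=i\bigl(\eta^3+|\zeta|^4\bigr).
\end{equation}
Treating $r=|\zeta|^4$ as a fourth real parameter, we see from
\eqref{expand} that $(\xi,\eta,s,r)\mapsto(x,y,u,r)$ is tangent to the
identity, and that $u/s$ and $v/(s^m(\eta^3+r))$ are analytic and
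equal to $1$ at the origin. So $\widetilde M_c$ has an equation
$v=u^m\Phi_c(x,y,u,|\zeta|^4)$, where $\Phi_c(x,y,u,r)$ is
real-analytic, $\partial_r\Phi_c(0)=1$, and $u^m\Phi_c=\phi_c$ for
$r=0$. The proof of Proposition~\ref{formal} shows without change that
$(F,\mathrm{id})$ is a formal equivalence from $\widetilde M_1$ to
$\widetilde M_0$.

First derivatives of $|\zeta|^4$ are $O(|\zeta|^3)$. Hence, by
\eqref{levi} and \eqref{leviM}, the Levi matrix of $\widetilde M_c$ in
the variables $(z,\zeta)$ is
$$
u^m\begin{pmatrix}
\frac32y+O(y^2+|\zeta|^4)&O(|\zeta|^3)\\[2pt]
O(|\zeta|^3)&B
\end{pmatrix},\qquad
B_{jl}=2\,\partial_r\Phi_c\cdot
\bigl(|\zeta|^2\delta_{jl}+\bar\zeta_j\zeta_l\bigr)+O(|\zeta|^6).
$$
Near the origin $B\geq|\zeta|^2I$. So the Levi matrix is nondegenerate
when $u\neq0$ and $y=|\zeta|>0$ is small, and it is zero exactly on
$\{w=0\}\cup\Sigma$, where $\Sigma=\R^2\times\{0\}$. The first fact
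shows that $\widetilde M_c$ is holomorphically nondegenerate. The
second shows, as in Proposition~\ref{real}, that a holomorphic
equivalence $\widetilde M_0\to\widetilde M_1$ would preserve
$\{w=0\}$, and therefore $\Sigma$. Its $\zeta$-components would vanish
on $\Sigma$, hence on $\C^2\times\{0\}$. It would then restrict to a
holomorphic equivalence $M_0\to M_1$, contrary to
Proposition~\ref{inequiv}.

For $k\geq2$ we take, as in \cite{KS}, the products
$P_c=\widetilde M_c\times\R^{k-1}\subset\C^{n+1}\times\C^{k-1}$. They
have type $(n,k)$ and are formally equivalent. They are
holomorphically nondegenerate, because their Levi forms have trivial
kernel at points arbitrarily close to $0$. Suppose that $H:P_0\to P_1$
is a holomorphic equivalence, and let $G$ be the restriction to
$\C^{n+1}\times\{0\}$ of one of its last $k-1$ components. Then $G$ is
real on $\widetilde M_0$. Near a point of $\widetilde M_0$ where
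$dG\neq0$, this hypersurface would coincide with the Levi flat
hypersurface $\{\im G=0\}$. So $dG$ vanishes on the nonempty open set
of Levi nondegenerate points of $\widetilde M_0$, and
$G\equiv G(0)=0$. Thus $H$ preserves $\C^{n+1}\times\{0\}$ and
restricts to an equivalence $\widetilde M_0\to\widetilde M_1$, which
has just been excluded.
\end{proof}

\section{Divergent formal automorphisms}

The next theorem contains Theorem B (the case $n=1$) and Theorem C(b)
(with $N=n+1$). The variables $\zeta$, when present, are left fixed
and are omitted from the formulas.

\begin{thm}\label{auto}
For all $m\geq2$ and $n\geq1$, the vector field
$$
L=-w^mf'(w)\dz+w^m\dw
$$
is a divergent formal infinitesimal automorphism of
$(\widetilde M_1,0)$, vanishing to order $m$ at $0$. Its real flow
consists of the formal automorphisms
\begin{equation}\label{flow}
H^t(z,w)=\bigl(z+(1-e^t)f(w)+J(t,w),\ \gamma(t,w)\bigr),
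\qquad t\in\R,
\end{equation}
and $H^t$ diverges for every $t\neq0$.
\end{thm}

\begin{proof}
For real $t$ consider $G^t(z,w)=(z,\gamma(t,w))$. When $c=0$, the
$z$-component in \eqref{param} and \eqref{paramN} does not involve
$s$. Since the maps $\gamma(t,\cdot)$ commute with one another, $G^t$
sends the point of $\widetilde M_0$ with parameter $s$ to the point
with the real parameter $\gamma(t,s)$, the other parameters being
unchanged. So $G^t$ preserves $\widetilde M_0$, and $w^m\dw$ is an
infinitesimal automorphism of $\widetilde M_0$.

The pull-back of $w^m\dw$ under the formal equivalence $F$ is $L$.
Therefore $L$ is a formal infinitesimal automorphism of
$\widetilde M_1$. It vanishes to order exactly $m$, and it diverges
because $f$ does. Its flow is
$$
F^{-1}\circ G^t\circ F(z,w)
=\bigl(z+f(w)-f(\gamma(t,w)),\ \gamma(t,w)\bigr),
$$
which equals \eqref{flow} by Lemma~\ref{key}. For each fixed $t$ the
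series $J(t,\cdot)$ converges, while $(1-e^t)f$ diverges if $t\neq0$.
\end{proof}

We also recover Corollary 1.1 of \cite{KS}.

\begin{corol}
The hypersurface $M=\widetilde M_1\subset\C^N$ satisfies
$\dim\mathfrak{aut}(M,0)<\dim\mathfrak f(M,0)$.
\end{corol}

\begin{proof}
At a Levi nondegenerate point, the holomorphic infinitesimal
automorphisms of a real-analytic hypersurface in $\C^N$ form a space
of dimension at most $N^2+2N$ \cite{CM}. Finitely many linearly
independent elements of $\mathfrak{aut}(M,0)$ remain independent at
such a point close to $0$. So $\mathfrak{aut}(M,0)$ is
finite-dimensional, and it does not contain $L\in\mathfrak f(M,0)$.
\end{proof}

\begin{rema}\label{compare}
The hypersurfaces constructed in \cite{KS} are Levi nondegenerate and
spherical outside $X$. These properties are needed for the monodromy
argument there, but are not part of Theorems A--C. Our hypersurfaces
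are Levi degenerate along $\R^2$, and this is what makes their
inequivalence easy to prove. The present method says nothing about the
particular spherical family of \cite{KS}.
\end{rema}

\begin{rema}
For $m=1$, equation \eqref{euler} becomes $wf'=f-w$ and has no power
series solution. The construction thus stops exactly where the
convergence theorem of \cite{JL} begins to apply.
\end{rema}

\end{document}
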